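# Wave functionals of the induced 2d-gravity beyond minisuperspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Wheeler–DeWitt and momentum constraints of the induced 2d-gravity on a circle without symmetry reduction, defining the second functional derivative by point splitting. The analytic solutions correspond one-to-one to those of a third-order equation in two variables, and they are given by a single contour integral. For each value $\lambda$ of the dilaton momentum there are three independent ones. Two reduce on minisuperspace to Bessel functions of order $\nu=\frac12-2i\lambda$, so there is no phase transition at $\nu=0$. The third vanishes on minisuperspace. The minisuperspace wave function determines an analytic solution only after exponential growth has been excluded. The classification extends to generic 2d dilaton gravity.

---

Gravity in two dimensions is simple enough for the shortcuts of quantum cosmology to be tested against a complete theory. The standard examples are the Jackiw–Teitelboim model [1] and Polyakov's induced gravity [2]. The local form of the latter is

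$$
I=\frac12\int\sqrt g\,\left(g^{\mu\nu}\partial_\mu\Phi\,\partial_\nu\Phi+2R\Phi+\Lambda\right). \tag{1}
$$

Navarro-Salas, Navarro and Aldaya [3] quantized the homogeneous sector of (1). For a universe of radius $a$, a hermitian factor ordering and $\hbar=1$, they found the wave functions

$$
e^{i\lambda\Phi}\,x^{\frac12+2i\lambda}Z_\nu(x),\qquad x=2\sqrt{|\Lambda|}\,a,\qquad \nu^2=\tfrac14-4\lambda^2, \tag{2}
$$

where $Z_\nu$ is an ordinary or modified Bessel function. They interpreted the passage from real to imaginary $\nu$ as a phase transition, and argued from the classical solutions that the truncation loses nothing. With Talavera they later remarked that imposing both constraints at the quantum level might give a different theory [4].

Exact inhomogeneous wave functionals $e^{\pm iS_M}$, labelled by a mass $M$, were found by Henneaux [5] and, for all dilaton models, by Louis-Martinez, Gegenberg and Kunstatter [6]. These authors solve the constraints classically for the momenta and then quantize the resulting first-order equations. Iliesiu, Kruthoff, Turiaci and Verlinde [7] derived the minisuperspace equation obeyed by superpositions of these functionals. They concluded that the homogeneous wave function fixes the full one, as is now commonly assumed [8]. Held and Maxfield [9], who obtain an exact reduction of several sectors of de Sitter Jackiw–Teitelboim gravity in another gauge, objected that the ordering implicit in [5–7] is motivated mainly by its solvability. To our knowledge, the general solution of a second-order local constraint, defined without reference to its solutions, has not been determined.

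In this letter we shall determine it for the point-split constraint. We shall then construct a Hilbert space, list the elementary solutions that replace (2), and establish when minisuperspace is exact. The functionals $e^{\pm iS_M}$ and the minisuperspace equation (24) below are known. What is new is the completeness theorem, the formula for the general solution, the family of solutions invisible in minisuperspace, and the criterion that excludes them.

We take $\Lambda\neq0$ and a spatial metric $a^2d\theta^2$ with $\theta\in\mathbb R/\mathbb Z$. A prime denotes $\partial_\theta$. The constraints of (1) are

$$
\mathcal C=-\frac18a\pi_a^2+\frac12\pi_a\pi_\Phi+\frac{\Phi'^2}{2a}-2\Big(\frac{\Phi'}{a}\Big)'-\frac\Lambda2a,\qquad \mathcal D=\Phi'\pi_\Phi-a\pi_a'. \tag{3}
$$

For homogeneous fields $\mathcal C$ is the constraint of [3]. As in [6] we rescale the metric, and introduce

$$
b=a\,e^{\Phi/4},\quad \varphi=2\Phi,\quad p=\pi_b,\quad \varpi=\pi_\varphi/b,\quad ds=b\,d\theta,\quad L=\oint ds. \tag{4}
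$$

Then $\mathcal D=b(\varphi'\varpi-p')$ and $\mathcal C=b\,e^{\Phi/4}(p\varpi-G)$, so the constraints read

$$
p'=\varphi'\varpi,\qquad p\,\varpi=G\equiv\varphi_{ss}+V(\varphi),\qquad V=\frac\Lambda2e^{-\varphi/4}. \tag{5}
$$

We also define

$$
W=-4\Lambda e^{-\varphi/4},\qquad f=\varphi_s^2+W, \tag{6}
$$

for which $dW/d\varphi=2V$ and $f'=2\varphi'G$. By (5), the mass $M=p^2-f$ is independent of $\theta$. The Hamilton–Jacobi functional of [5,6] can be written as

$$
S_M=\oint ds\left[Q(\varphi,\varphi_s)-\varphi_s\int_0^{\varphi_s}\frac{dv}{Q(\varphi,v)}\right],\qquad Q(\varphi,v)=\sqrt{M+W(\varphi)+v^2}. \tag{7}
$$

The bracket $\mathcal L(\varphi,v)$ obeys $\mathcal L-v\mathcal L_v=Q$ and $\mathcal L_{vv}=-1/Q$. Hence

$$
\frac{\delta S_M}{\delta b}=Q,\qquad \frac1b\frac{\delta S_M}{\delta\varphi}=\frac GQ, \tag{8}
$$

and these momenta satisfy (5).

Let $\mathcal J$ be the range of $W$, and let $\Omega$ be the open set of smooth configurations $q=(b,\varphi)$ for which $f$ takes its values in $\mathcal J$. For $\Lambda<0$ this is the whole of superspace. For $\Lambda>0$ it is the region $|\Phi'|<\sqrt\Lambda\,a$. The set $\Omega$ is connected, since one can first enlarge $b$ until $\varphi_s$ is small and then contract $\varphi$ to a constant. It contains minisuperspace, where $b$ and $\varphi$ are constant. There we use the coordinates $L>0$ and $w=W(\varphi)\in\mathcal J$, so that $x=L\sqrt{|w|}$.

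We now define the quantum constraints by point splitting, a familiar way of giving meaning to DeWitt's rule $\delta(0)=0$ [10]. Let $\Psi$ be a smooth functional on $\Omega$, and let $\Pi$ be a product of momenta $p(\theta_j)=-i\,\delta/\delta b(\theta_j)$ and $\varpi(\theta_j)=-ib^{-1}\delta/\delta\varphi(\theta_j)$. At pairwise distinct points these operators commute.

We call $\Psi$ *regular* if every such $\Pi\Psi$ is the restriction of a function $\langle\Pi\rangle$ that is smooth in $q$ and in all the $\theta_j$, coincident or not. In particular $\langle1\rangle=\Psi$. Nothing is assumed about the terms supported at coincident points. A *solution* is a regular functional with

$$
\partial_\theta\langle p(\theta)\rangle=\varphi'(\theta)\langle\varpi(\theta)\rangle,\qquad \langle p(\theta)\varpi(\theta)\rangle=G(\theta)\,\Psi. \tag{9}
$$

Reordering the factors, or making a point transformation such as (4), affects only the terms at coincident points. Thus (9) is also the point-split form of (3), and it contains no ordering parameter. We call $\Psi$ *analytic* if it is real analytic on every finite-dimensional affine subspace.

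A solution defines two functions on minisuperspace,

$$
\psi(L,w)=\Psi,\qquad \chi(L,w)=V^{-2}\langle\varpi(\theta_1)\varpi(\theta_2)\rangle. \tag{10}
$$

Our main result is that $\chi$, rather than $\psi$, labels the solutions.

**Theorem.**

*a) The function $\chi$ is independent of $\theta_1,\theta_2$ and satisfies*

$$
\partial_w\partial_L^2\chi+\frac L2\,\partial_L\chi=0. \tag{11}
$$

*Moreover $\psi=-\partial_L^2\chi$.*

*b) The function $\chi$ determines all functional derivatives of $\Psi$ at every homogeneous configuration.*

*c) Every smooth solution of (11) on $(0,\infty)\times\mathcal J$ comes from a solution $\Psi$ on $\Omega$. If $\chi$ is analytic, there is exactly one analytic $\Psi$, and it is given by (20).*

*Consequently $\Psi\mapsto\chi$ is a bijection between the analytic solutions of (9) and those of (11).*

The proof starts by isolating the contact terms. For a variation $h=(\delta b,\delta\varphi)$ let $D_h$ be the directional derivative, and put

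$$
\langle\Pi\rangle_h=D_h\langle\Pi\rangle-i\oint d\theta\,\big\langle(\delta b\;p+b\,\delta\varphi\;\varpi)(\theta)\;\Pi\big\rangle. \tag{12}
$$

This is smooth in $q$ and in the points, and linear in $h$. It is also *local*: it vanishes if $h$ vanishes near all the points of $\Pi$. For distinct points this is the definition of $\langle\Pi\rangle$, and the general case follows by continuity.

Differentiating (9) repeatedly away from $\theta$, and using continuity again, we get for every $\Pi$

$$
\partial_\theta\langle p(\theta)\Pi\rangle=\varphi'\langle\varpi(\theta)\Pi\rangle,\qquad \langle p(\theta)\varpi(\theta)\Pi\rangle=G\,\langle\Pi\rangle. \tag{13}
$$

A further derivative, now along an arbitrary $h$, gives

$$
\begin{aligned}
\partial_\theta\langle p(\theta)\Pi\rangle_h&=\varphi'\langle\varpi(\theta)\Pi\rangle_h+\delta\varphi'\,\langle\varpi(\theta)\Pi\rangle,\\
\langle p(\theta)\varpi(\theta)\Pi\rangle_h&=G\,\langle\Pi\rangle_h+\delta G\,\langle\Pi\rangle.
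\end{aligned} \tag{14}
$$

Parts a) and b) both rest on the following observation.

**Lemma.** *Let $[\Pi]$ be a family of smooth functions of the points, symmetric in the factors of $\Pi$, such that*

$$
\partial_\theta[p(\theta)\Pi]=0,\qquad [p(\theta)\varpi(\theta)\Pi]=V_0[\Pi] \tag{15}
$$

*with a constant $V_0\neq0$. Then no $[\Pi]$ depends on the points. If the family also depends linearly on $h$ and is local, it vanishes.*

Indeed, the position of a factor $p$ is immaterial by the first equation. Therefore

$$
V_0[\varpi(\theta_1)\Pi]=[\varpi(\theta_1)p(\theta_2)\varpi(\theta_2)\Pi]=[\varpi(\theta_1)p(\theta_1)\varpi(\theta_2)\Pi]=V_0[\varpi(\theta_2)\Pi].
$$

For the last assertion, write $h=h_1+h_2$ with each $h_j$ vanishing on some arc, and move all the points into that arc.

At a homogeneous configuration, (13) has the form (15) with $V_0=V$. Hence $\langle\cdot\rangle$ reduces there to a linear functional on Laurent polynomials in one variable $p$, with $\varpi=V/p$. It is determined by the moments $m_k=\langle p^k\rangle$, $k\in\mathbb Z$, and we have $m_0=\psi$ and $m_{-2}=\chi$.

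The contact terms at such a configuration are $\langle\Pi\rangle_h=\langle\delta\Pi\rangle$, where $\delta\Pi$ is computed by the Leibniz rule from

$$
\delta p(\theta)=\frac{V\delta\varphi(\theta)}{p},\qquad \delta\varpi(\theta)=\frac{\delta G(\theta)}{p}-\frac{V^2\delta\varphi(\theta)}{p^3}. \tag{16}
$$

To see this, note that $\langle\delta\Pi\rangle$ is local and satisfies (14). Its difference from $\langle\Pi\rangle_h$ then vanishes by the Lemma.

For a homogeneous $h$, (16) gives $\delta p=\delta w/2p$ and $\delta(\varpi/V)=-\delta w/2p^3$. Equation (12) then becomes

$$
\partial_Lm_k=i\,m_{k+1},\qquad \partial_wm_k=\frac k2\,m_{k-2}+\frac{iL}2\,m_{k-1}. \tag{17}
$$

The first relation gives $m_{-1}=-i\partial_L\chi$ and $\psi=-\partial_L^2\chi$. The second, for $k=0$, is (11). This proves a).

For b) it suffices to treat $\chi\equiv0$. The first relation in (17) makes $m_k$ vanish for $k\geq-2$. The second, used successively for $k=-1,-2,\dots$, makes the remaining moments vanish. Fix a homogeneous $q_0$ and a line $q_t=q_0+th_0$. We show by induction that $\langle\Pi\rangle=O(t^n)$ along the line for all $\Pi$, the case $n=1$ having just been settled.

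Assume the claim for $n$. Suppose that, for some $\Pi$ and $h$, $\langle\Pi\rangle_h$ has a nonzero Taylor coefficient of order $j<n$, and take $j$ minimal over all $\Pi$ and $h$. In (14) the last terms are $O(t^n)$, while $\varphi'=O(t)$ and $G=V_0+O(t)$. The coefficients of $t^j$ therefore form a local family obeying (15), and they vanish by the Lemma. This contradiction shows that $\langle\Pi\rangle_h=O(t^n)$. Now (12) with $h=h_0$ gives $d\langle\Pi\rangle/dt=O(t^n)$, which completes the induction.

Thus all derivatives of $\Psi$ vanish at $q_0$, and b) is proved. Since $\Omega$ is connected, an analytic solution is determined by its $\chi$. That $\chi$ is analytic, being proportional to a second derivative of $\Psi$ along two fixed variations with disjoint supports.

We turn to c), beginning with an analytic $\chi$. Given $q\in\Omega$, choose a reference value $w\in\mathcal J$ and a compact interval $\mathcal J_0\subset\mathcal J$ whose interior contains $w$ and the values of $W$ and $f$ on $q$. The set $X=\{z\in\mathbb C:\ w-z^2\in\mathcal J_0\}$ is a cross, made of a real and an imaginary segment. For $z\notin X$ we put, with the principal square root,

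$$
M=z^2-w,\qquad Q=z\sqrt{1+\frac{W+v^2-w}{z^2}},\qquad E(z)=e^{i(S_M-zL)}. \tag{18}
$$

The function $E$ is holomorphic off $X$ and tends to $1$ at infinity. Near $X$ we define the holomorphic function

$$
U(L,w,z)=e^{izL}\chi(L,w-z^2)+2i\int_0^zdu\;e^{i(z-u)L}\,(\partial_w\partial_L\chi)(L,w-z^2+u^2). \tag{19}
$$

We claim that the general analytic solution is

$$
\boxed{\;\Psi[q]=\oint\frac{dz}{2\pi i}\,E(z)\Big[\,z\,U(L,w,z)-i\,\partial_L\chi(L,w)-\frac1z\,\partial_L^2\chi(L,w)\Big]\;} \tag{20}
$$

where $L=L[q]$ and the contour closely surrounds $X$. The contour can be kept fixed for nearby $q$, so (20) is smooth and analytic.

The function $U$ satisfies

$$
\partial_LU=izU+\partial_L\chi,\qquad (2z\partial_w+\partial_z)U=iLU+2i\,\partial_w\partial_L\chi. \tag{21}
$$

For the first equation, apply $\partial_L-iz$ to (19). By (11) the integrand becomes $\partial_u[e^{i(z-u)L}\partial_L\chi(L,w-z^2+u^2)]$. The second equation holds because $2z\partial_w+\partial_z$ annihilates $w-z^2$.

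Define now $m_k=(-i\partial_L)^{k+2}\chi$ for $k\geq-2$. Let $F(z)$ be holomorphic off $X$, with at most a pole at infinity and with Laurent coefficients $F_k$ there. We put

$$
\mu(F)=\sum_{k\geq-1}F_k\,m_k+\oint\frac{dz}{2\pi i}\,z\,U\,F. \tag{22}
$$

Then (20) is $\mu(E)$, and $\mu(z^{-2})=U|_{z=0}=\chi$. For fixed $F$ we have

$$
\partial_L\,\mu(F)=i\,\mu(zF),\qquad \partial_w\,\mu(F)=\mu\Big(\frac{\partial_zF+iLF}{2z}\Big). \tag{23}
$$

The first identity follows from the first equation in (21), whose last term supplies the contribution $iF_{-2}m_{-1}$ to $i\mu(zF)$. For the second identity, insert the second equation in (21) and integrate by parts. Its last term gives $-F_{-1}\partial_wm_{-1}$, which cancels the term $k=-1$ of the sum. The terms with $k\geq0$ agree by the second relation in (17), which for these $k$ follows from (11) by differentiation in $L$.

If $F$ depends on $q$, the first identity in (23) gives

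$$
D_h\,\mu(EF)=\mu\big(E\,(iF\,D_hS_M+D_hF)\big),
$$

because the change of $L$ in $\mu$ cancels that in $e^{-izL}$. For successive variations with disjoint supports the terms $D_hF$ do not contribute. Hence $\langle\Pi\rangle=\mu(E\,\Pi_{\rm cl})$, where $\Pi_{\rm cl}$ is $\Pi$ evaluated on the classical momenta (8). These functions are smooth, and they satisfy (9) because (8) satisfies (5).

It remains to recover $\chi$. Since $S_M$ depends on $z$ and $w$ only through $z^2-w$, we have $\partial_wE=-(\partial_zE+iLE)/2z$. The second identity in (23) then shows that (20) does not depend on the reference value $w$. At a homogeneous configuration we may therefore choose $w=W(\varphi)$. Then $Q=z$ and $E=1$, and $V^{-2}\langle\varpi\varpi\rangle=\mu(z^{-2})=\chi$, as required.

If $\chi$ is merely smooth, we use in (19) an almost analytic extension in $w$, that is, one whose $\bar\partial$-derivative vanishes to infinite order on the real axis [11]. We integrate over the boundary of the $\epsilon$-neighbourhood of $X$ and let $\epsilon\to0$. On that curve $\bar\partial_zU=O(\epsilon^\infty)$, and (21) holds up to $O(\epsilon^\infty)$. Also $|Q|\geq\epsilon$ and $|\int dv/Q|=O(|\ln\epsilon|)$. So $E\,\Pi_{\rm cl}$ and each of its derivatives grow at most like a power of $1/\epsilon$, locally uniformly in $q$. By Stokes' theorem the limit exists together with all its derivatives, and the errors in (23) disappear in it. This completes the proof of the Theorem.

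Let us see what is left of a solution on minisuperspace. Equation (11) says that $\partial_w\psi=\frac L2\partial_L\chi$, and so

$$
\partial_L\Big(\frac1L\,\partial_w\psi\Big)+\frac12\,\psi=0. \tag{24}
$$

This is the equation found in [7] for superpositions of $e^{\pm iS_M}$. We now know that it holds for every solution. Conversely, any solution of (24) gives one of (11) on integrating $\partial_L\chi=2L^{-1}\partial_w\psi$.

This integration leaves an arbitrary function $c(w)$ undetermined. Putting $\chi=c(w)$ in (20), we find that *the analytic solutions which vanish on minisuperspace are exactly*

$$
\Psi_c=\oint\frac{dz}{2\pi i}\,z\,c(w-z^2)\,e^{iS_M}=\oint\frac{dM}{2\pi i}\,c(-M)\cos S_M, \tag{25}
$$

with $c$ analytic on $\mathcal J$. The last contour surrounds the values of $-f$. We shall call these solutions *hidden*.

They can be checked directly. On a homogeneous configuration, $\cos S_M=\cos(L\sqrt{M+w})$ is entire in $M$ and the integral vanishes. At second order in the inhomogeneity a simple pole appears at $M=-w$, and its residue gives

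$$
\Psi_c=\frac14\,c(w)\,V^2\oint\!\!\oint ds\,d\tilde s\;\big(\varphi(s)-\varphi(\tilde s)\big)^2+\dots \tag{26}
$$

We next construct a scalar product. For $\mathrm{Im}\,M>0$ take the root with $\mathrm{Im}\,Q>0$. Both terms of (7) then have nonnegative imaginary part, so $|e^{iS_M}|\leq1$. Each derivative in $q$ costs only a power of $1/\mathrm{Im}\,M$. The boundary value on the real axis is therefore a distribution in $M$ depending smoothly on $q$ [11], and the same holds for all $\langle\Pi\rangle$. For $\rho\in C_c^\infty(\mathbb R\setminus\{0\})$ the packets

$$
\Psi_\rho=\int\frac{dM}M\,\rho(M)\;\mathrm{Im}\,e^{iS_{M+i0}} \tag{27}
$$

are thus bounded solutions on the whole of superspace. Their restrictions

$$
\psi_\rho=\int_{M>-w}\frac{dM}M\,\rho(M)\sin\big(L\sqrt{M+w}\big) \tag{28}
$$

obey DeWitt's boundary condition $\psi=0$ at $L=0$. We take $\rho$ supported in the classical range of the mass, which is $\mathbb R$ for $\Lambda<0$ and $M>0$ for $\Lambda>0$. Inverting the sine transform (28) then recovers $\rho$.

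Two observables act on these packets. One is $\hat M\Psi=\langle p(\theta)p(\theta)\rangle-f(\theta)\Psi$, which is independent of $\theta$ by (13) and multiplies $\rho$ by $M$. The other is the generator $\hat\pi_\Phi$ of constant shifts of $\Phi$ at fixed $a$. From (7),

$$
S_M[a,\Phi+\tau]=S_{e^{\tau/2}M}[a,\Phi], \tag{29}
$$

so $\hat\pi_\Phi$ acts on $\rho$ as $\frac i2M\partial_M$. The two observables generate the affine algebra.

Following the algebraic method [12], we ask for a scalar product, continuous in the test-function topology, for which both are symmetric. By the kernel theorem [11], symmetry of $\hat M$ forces the kernel to be $\kappa(M)\delta(M-\tilde M)$. Symmetry of $\hat\pi_\Phi$ gives $\partial_M(M\kappa)=0$. Hence

$$
(\Psi_{\rho_1},\Psi_{\rho_2})=\sum_\pm\kappa_\pm\int_{\pm M>0}\frac{dM}{|M|}\;\bar\rho_1\,\rho_2, \tag{30}
$$

with constants $\kappa_\pm>0$, the lower sign being absent for $\Lambda>0$. The boundary condition and the pair of observables are choices, but once they are made (30) is forced, and it needs no regularization. In the completed space $\hat\pi_\Phi$ has spectrum $\mathbb R$, with multiplicity two for $\Lambda<0$ and one for $\Lambda>0$. This matches the reduced phase-space count of [4], where the sign convention for $\Lambda$ is opposite.

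Let us now list the elementary solutions, $\hat\pi_\Phi\Psi=\lambda\Psi$ with $\lambda$ real. Shifts of $\Phi$ preserve $\Omega$ and (9), and $p$ scales as $e^{-\Phi/4}$. By the Theorem, an analytic solution is therefore an eigenstate if and only if $\chi=|w|^{-1-2i\lambda}y(x)$. Equation (11) becomes

$$
x\,y_{xxx}-4i\lambda\,y_{xx}-\mathrm{sgn}\Lambda\;x\,y_x=0. \tag{31}
$$

*The analytic eigenstates for each $\lambda$ thus form a space of dimension three.* Solutions of (31) are automatically analytic. So any smooth eigenstate agrees with one of these to infinite order along minisuperspace.

The restriction has the form $\psi=e^{i\lambda\Phi}u(x)$ with $u\propto y_{xx}$, and

$$
x^2u_{xx}-4i\lambda\,x\,u_x+\big(4i\lambda-\mathrm{sgn}\Lambda\;x^2\big)u=0. \tag{32}
$$

Its solutions are

$$
u=x^{\frac12+2i\lambda}Z_\nu(x),\qquad \nu=\frac12-2i\lambda. \tag{33}
$$

Explicit functionals are provided by

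$$
\Psi_\lambda=\int_\gamma dM\,M^{-1-2i\lambda}\,e^{iS_M}. \tag{34}
$$

The path $\gamma$ comes from infinity along $\arg M=3\pi/4$, circles the origin and returns along the same ray. On the ray we take $\mathrm{Im}\,Q>0$, so the integrand decays like $e^{-C\sqrt{|M|}}$. For $q\in\Omega$ the root does not vanish at $M=0$, and it continues to a small circle around that point. Hence (34) is an analytic solution on $\Omega$, and it has momentum $\lambda$ by (29). Watson's lemma for loop integrals gives its behaviour at large $x$, with a nonzero coefficient proportional to $1/\Gamma(1+2i\lambda)$. We obtain the following bases.

1a) For $\Lambda<0$, $\Psi_\lambda$ has $u\sim x^{2i\lambda}e^{ix}$, so $Z_\nu=H^{(1)}_\nu$.

1b) For $\Lambda<0$, the complex conjugate of $\Psi_{-\lambda}$ has $Z_\nu=H^{(2)}_\nu$.

2a) For $\Lambda>0$, $\Psi_\lambda$ has $u\sim x^{2i\lambda}e^{-x}$, so $Z_\nu=K_\nu$.

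2b) For $\Lambda>0$, (20) provides a second solution with $Z_\nu=I_\nu$, which grows exponentially.

3\) For either sign, the basis is completed by the hidden solution (25) with $c(w)=|w|^{-1-2i\lambda}$, which corresponds to $y=1$.

The equation solved in [3] differs from (32) only in having $2i\lambda$ in place of the constant term $4i\lambda$. For $\lambda\neq0$, therefore, no nonzero wave function (2) is the restriction of a solution of (9). The order (33) stays on the line $\mathrm{Re}\,\nu=\frac12$ and never vanishes. *The transition at $\nu=0$ belongs to the ordering chosen in the truncated model, and is absent from the point-split theory.*

We come now to the validity of the minisuperspace description. The hidden solutions show that it is not exact without a further condition, and a weak one suffices. If $\varphi$ is constant on an arc of $q$, let $q_\ell$ be the configuration obtained by lengthening that arc by $\ell$. We call $\Psi$ *subexponential* if $\Psi[q_\ell]=O(e^{\epsilon\ell})$ as $\ell\to\infty$, for every $\epsilon>0$ and every such $q\in\Omega$.

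**Proposition.** *An analytic subexponential solution is determined by its restriction to minisuperspace.*

We must show that $\Psi_c$ is not subexponential when $c\not\equiv0$. We use the Laplace transform, as in Pólya's theorem on entire functions of exponential type [13]. Choose $q\in\Omega$ such that $W$ equals its minimum $w$ on one arc and a larger constant $w+r^2$ on another. Take this $w$ as the reference value. Lengthening the first arc adds $z\ell$ to $S_M$, so

$$
\Psi_c[q_\ell]=\oint\frac{dz}{2\pi i}\,F(z)\,e^{iz\ell},\qquad F(z)=z\,c(w-z^2)\,e^{iS_M[q]}.
$$

The contour can be shrunk around the imaginary segment $\sigma=\{z:\ w-\max f\leq z^2\leq0\}$. For $\mathrm{Im}\,\zeta$ sufficiently negative,

$$
\int_0^\infty d\ell\;e^{-i\zeta\ell}\,\Psi_c[q_\ell]=-i\oint\frac{dz}{2\pi i}\,\frac{F(z)}{\zeta-z}. \tag{35}
$$

The right side continues to the complement of $\sigma$. By Cauchy's formula, it differs from $-iF(\zeta)$ by a function holomorphic in a neighbourhood of $\sigma$. If $\Psi_c$ is subexponential, the left side is holomorphic throughout $\mathrm{Im}\,\zeta<0$. Then $e^{iS_M[q]}$ continues meromorphically across the lower half of $\sigma$.

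The same argument applies after lengthening the second arc by one unit. The quotient of the two exponentials, $\exp\big(iz\sqrt{1+r^2/z^2}\big)$, must then continue meromorphically as well. But at $z=-it$, $0<t<r$, its two boundary values are $\exp(\pm i\sqrt{r^2-t^2})$, which differ for almost all $t$. This contradiction proves the Proposition.

The solutions (34) are subexponential. Indeed, on a circle of radius $1/\ell$ we have $\mathrm{Im}\,Q\geq-C/\ell$, and on the ray $\mathrm{Im}\,Q>0$, so $\Psi_\lambda[q_\ell]=O(\ln\ell)$. The analytic subexponential eigenstates are therefore spanned by 1a) and 1b) for $\Lambda<0$, and by 2a) for $\Lambda>0$. These are the multiplicities found from (30). Within this class the exactness of minisuperspace proposed in [3,7] is true.

On the whole of superspace, analyticity cannot be dropped. Let $\Lambda>0$, and let $\rho$ in (27) be supported in $M<0$. On $\Omega$ the root $Q$ is imaginary, so $\Psi_\rho$ vanishes there identically. Outside $\Omega$, with $k^2=-M-W$,

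$$
\mathrm{Re}\,S_{M+i0}=\int_{|\varphi_s|>k}ds\,\Big[\sqrt{\varphi_s^2-k^2}-|\varphi_s|\,\mathrm{arccosh}\frac{|\varphi_s|}k\Big].
$$

This is continuous in $q$ and $M$, and negative whenever the domain of integration is nonempty. It therefore takes values in $(-\pi,0)$. A narrow positive $\rho$ then gives a nonzero bounded solution that vanishes on a whole neighbourhood of minisuperspace.

We have not decided whether smooth solutions on $\Omega$ itself can differ by terms that vanish to infinite order on minisuperspace. Our results also concern only the prescription (9), which has no Schwinger term. They do not cover Fock-space quantizations with a central charge [14].

We close by noting that the Theorem, formula (25) and the Proposition never used the exponential form of $V$. They hold for any analytic potential, on any interval of $\varphi$ where it has no zero. The generic 2d dilaton model takes the form (5) after a point transformation [6]. The same classification, hidden solutions included, therefore applies to Jackiw–Teitelboim gravity with positive dilaton ($V\propto\varphi$) and to the string-inspired model [15] without matter ($V$ constant).
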